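\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\OM}{\ensuremath{\mathcal{OM}}}
\newcommand{\LM}{\ensuremath{\mathcal{LM}}}
\newcommand{\ttt}{\mathtt{tt}}
\newcommand{\fff}{\mathtt{ff}}
\newcommand{\fn}{\mathrm{fn}}
\newcommand{\bn}{\mathrm{bn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\lts}[1]{\xrightarrow{#1}}
\newcommand{\diam}[1]{\langle #1\rangle}
\newcommand{\rel}[1]{\mathrel{\mathcal{R}^{#1}}}
\newcommand{\Not}{\mathsf{N}}

\title{A Short Proof that an Intuitionistic Modal Logic\\ Characterises Open Bisimilarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

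\begin{abstract}
Ahn, Horne and Tiu proved that two $\pi$-calculus processes are open bisimilar exactly when they satisfy the same formulae of the intuitionistic modal logic \OM. Their completeness proof builds two distinguishing formulae at once, because intuitionistic negation does not express that a formula fails. We observe that, once the variables in play are known, failure is expressed by a single implication whose conclusion is a disjunction of equalities. The usual Hennessy--Milner argument then applies, and completeness takes about a page. The proof needs neither heredity of formulae nor preservation of transitions under arbitrary substitutions, and it uses no box modality. As a consequence, their intuitionistic variant of the late logic \LM\ also characterises open bisimilarity, which they left as an open problem.
\end{abstract}

\section{Introduction}

Open bisimilarity~\cite{San96} compares $\pi$-calculus processes whose free variables stand for names that have not been chosen yet. At any point of the bisimulation game, the attacker may identify some of these variables. This makes the equivalence a congruence, and it lets a checker postpone the choice of an input until that choice matters.

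Ahn, Horne and Tiu~\cite{AHT17,AHT21} found a modal logic, called \OM, that characterises open bisimilarity. Its formulae remain true when variables are identified, so the logic is intuitionistic. We give a simpler proof of their theorem, and begin by explaining the obstacle that it removes.

In a \textbf{classical} modal logic, completeness follows from a short argument of Hennessy and Milner~\cite{HM85}. Suppose that $P$ has a $\pi$-transition to $P'$, and that each of the finitely many $\pi$-derivatives $Q_j$ of $Q$ is separated from $P'$ by a formula $\phi_j$. After negating some of these formulae, all of them hold for $P'$. Then $\diam{\pi}\bigwedge_j\phi_j$ separates $P$ from $Q$.

In an \textbf{intuitionistic} modal logic, the negation step breaks. Formula $\diam{\tau}\ttt$ holds for $\tau$ and fails for $[x=y]\tau$. Yet its negation fails for $[x=y]\tau$ too, since identifying $x$ with $y$ enables a transition:
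\[
[x=y]\tau \not\models \diam{\tau}\ttt
\qquad\text{and}\qquad
[x=y]\tau \not\models \diam{\tau}\ttt \supset \fff .
\]
For this reason, the proof in~\cite{AHT21} follows a winning strategy and maintains two formulae throughout, one true for each process.

Now replace $\fff$ by $x=y$. The resulting formula does reverse the distinction:
\[
[x=y]\tau \models \diam{\tau}\ttt \supset x=y
\qquad\text{and}\qquad
\tau \not\models \diam{\tau}\ttt \supset x=y .
\]
The point of this paper is that such a replacement always works. Let $D$ be the disjunction of all equalities between distinct variables currently in play. A substitution either identifies two of these variables, and makes $D$ true, or merely renames them, and changes nothing. Therefore
\[
P\models \phi\supset D \qquad\text{if and only if}\qquad P\not\models\phi .
\]
A small variation of this formula says that $\phi$ fails after a given substitution. These are the two things that the classical argument needs.

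The ingredients have precedents. Disjunctions of equalities occur in~\cite{AHT21} as postconditions under a box, and implications that single out one world of a Kripke model are familiar from Jankov--de Jongh formulae~\cite{dJY11}. What we add is the observation that they give \OM\ a classical negation for each fixed history.

\subsection*{Outline}
Section~\ref{sec:logic} recalls the calculus and the logic. Section~\ref{sec:results} states soundness and completeness, and proves soundness. Section~\ref{sec:complete} proves completeness. Section~\ref{sec:related} compares the proof with earlier work and treats \LM. Appendix~\ref{sec:initial} deals with an ambiguity in the original definition of satisfaction, and is not used elsewhere.

\section{Recalling the intuitionistic modal logic \OM}\label{sec:logic}

The definitions are those of~\cite{AHT21}. Fix an infinite set of variables. Actions and processes are given by
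\[
\pi ::= \tau \mid \co{x}y \mid \co{x}(z) \mid x(z)
\qquad\quad
P ::= 0 \mid \pi.P \mid \nu z.P \mid [x=y]P \mid (P\,|\,P) \mid P+P \mid {!P}
\]
where $z$ is a binding occurrence. We work up to $\alpha$-conversion, omit a trailing $0$, and write $\fn$ and $\bn$ for free and bound variables. The late transition rules appear in Fig.~\ref{fig:lts}.

A \emph{substitution} is a map on variables that moves only finitely many of them. It is applied on the right and avoids capture, and $\{y/x\}$ sends $x$ to $y$. A \emph{permutation} is a bijective substitution.

\begin{figure}[t]
\begin{gather*}
\frac{}{\pi.P\lts{\pi}P}
\qquad
\frac{P\lts{\pi}P'}{[x=x]P\lts{\pi}P'}
\qquad
\frac{P\lts{\pi}P'}{P+Q\lts{\pi}P'}
\qquad
\frac{P\lts{\pi}P'}{P\,|\,Q\lts{\pi}P'\,|\,Q}\;\bn(\pi)\cap\fn(Q)=\emptyset
\\[6pt]
\frac{P\lts{\pi}P'}{\nu z.P\lts{\pi}\nu z.P'}\;z\text{ not in }\pi
\qquad
\frac{P\lts{\co{x}z}P'}{\nu z.P\lts{\co{x}(z)}P'}\;x\neq z
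\qquad
\frac{P\lts{\pi}P'}{{!P}\lts{\pi}P'\,|\,{!P}}\;\bn(\pi)\cap\fn(P)=\emptyset
\\[6pt]
\frac{P\lts{\co{x}y}P'\quad Q\lts{x(z)}Q'}{P\,|\,Q\lts{\tau}P'\,|\,Q'\{y/z\}}
\qquad
\frac{P\lts{\co{x}(z)}P'\quad Q\lts{x(z)}Q'}{P\,|\,Q\lts{\tau}\nu z.(P'\,|\,Q')}
\\[6pt]
\frac{P\lts{\co{x}y}P'\quad P\lts{x(z)}P''}{{!P}\lts{\tau}(P'\,|\,P''\{y/z\})\,|\,{!P}}
\qquad
\frac{P\lts{\co{x}(z)}P'\quad P\lts{x(z)}P''}{{!P}\lts{\tau}\nu z.(P'\,|\,P'')\,|\,{!P}}
\end{gather*}
\caption{Transition rules; those for $+$ and $|$ also have mirror images. In~\cite{AHT21} the three replication rules are printed without the final $!P$. All our proofs apply to either version.}
\label{fig:lts}
\end{figure}

We need only three standard facts about transitions (see, e.g.,~\cite{SW01}).

\begin{lem}\label{lem:lts}
\leavevmode
\begin{enumerate}
\item[(a)] If $P\lts{\pi}P'$ and $p$ is a permutation, then $Pp\lts{\pi p}P'p$.
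\item[(b)] If $P\lts{\pi}P'$, then $\fn(\pi)\subseteq\fn(P)$ and $\fn(P')\subseteq\fn(P)\cup\bn(\pi)$.
\item[(c)] For each $P$ and $\pi$, there are finitely many $P'$ such that $P\lts{\pi}P'$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (a) and (b) are immediate inductions on derivations. For (c), induction on $P$ shows that $P$ has finitely many transitions altogether, up to renaming the bound variable of the label. Indeed, a prefix has one transition, and every other rule derives its conclusion from one or two transitions of immediate subterms.
\end{proof}

Histories record which variables may still be identified.

\begin{defi}[histories]
A \emph{history} $h$ is a finite list of entries $x^i$ (inputs) and $x^o$ (private names), in which no variable $x$ occurs to the left of an entry $x^o$. Its set of variables is $\fn(h)$, and it \emph{covers} an expression $X$ if $\fn(X)\subseteq\fn(h)$. A history is \emph{initial} if it is non-empty and consists of inputs.

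A substitution $\sigma$ \emph{respects} $h$ if, for each entry $x^o$ of $h$, we have $x\sigma=x$ and $y\sigma\neq x$ for all $y$ to the left of that entry.
\end{defi}

The identity $\id$ respects every history, and every substitution respects an initial history. If $\sigma$ respects $h$, then $h\sigma$ is a history. To treat all actions together, we write
\[
h\cdot\tau \;=\; h\cdot\co{x}y \;=\; h,
\qquad
h\cdot\co{x}(z) \;=\; h\cdot z^o,
\qquad
h\cdot x(z) \;=\; h\cdot z^i ,
\]
where $z$ is always chosen fresh for the history and for any substitution under discussion. By Lemma~\ref{lem:lts}(b), if $h$ covers $P$ and $P\lts{\pi}P'$, then $h\cdot\pi$ covers $P'$.

\subsection{The semantics of \OM}

\begin{defi}[satisfaction]
The formulae of \OM\ are
\[
\phi ::= \ttt \mid \fff \mid x=y \mid \phi\wedge\phi \mid \phi\vee\phi \mid \phi\supset\phi \mid \diam{\pi}\phi \mid [\pi]\phi ,
\]
where a modality binds $\bn(\pi)$. For $h$ covering $P$ and $\phi$, the relation $P\models^h\phi$ treats $\ttt$, $\fff$, $\wedge$ and $\vee$ as usual, and
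\[
\begin{array}{lcl}
P\models^h x=y &\text{iff}& x\text{ and }y\text{ coincide},\\[3pt]
P\models^h \phi\supset\psi &\text{iff}& \text{for all }\sigma\text{ respecting }h,\ \ P\sigma\models^{h\sigma}\phi\sigma\text{ implies }P\sigma\models^{h\sigma}\psi\sigma,\\[3pt]
P\models^h \diam{\pi}\phi &\text{iff}& P\lts{\pi}P'\text{ and }P'\models^{h\cdot\pi}\phi\text{ for some }P',\\[3pt]
P\models^h [\pi]\phi &\text{iff}& \text{for all }\sigma\text{ respecting }h\text{ and all }P',\ \ P\sigma\lts{\pi\sigma}P'\text{ implies }P'\models^{h\sigma\cdot\pi\sigma}\phi\sigma.
\end{array}
\]
\end{defi}

This is a recursion on the size of the formula, which substitution does not change. We write $\neg\phi$ for $\phi\supset\fff$. The empty conjunction is $\ttt$ and the empty disjunction is $\fff$.

\section{Open bisimilarity, soundness and completeness}\label{sec:results}

\begin{defi}[open bisimilarity]
An \emph{open bisimulation} is a family of symmetric relations $\mathcal{R}^h$, each on the processes covered by the history $h$, such that $P\rel{h}Q$ implies:
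\begin{itemize}
\item $P\sigma\rel{h\sigma}Q\sigma$ for every $\sigma$ respecting $h$;
\item whenever $P\lts{\pi}P'$, with $\bn(\pi)$ fresh for $h$, there is $Q'$ with $Q\lts{\pi}Q'$ and $P'\rel{h\cdot\pi}Q'$.
\end{itemize}
We write $P\sim Q$ if $P\rel{g}Q$ for some open bisimulation $\mathcal{R}$ and some initial history $g$.
\end{defi}

We have made explicit two conditions that are tacit in~\cite{AHT21}: histories cover the expressions they index, and no private name occurs before its own entry. Both hold initially and are preserved by every clause, so they change nothing.

The characterisation consists of the following two theorems. They apply to all processes, including those with replication.

\begin{thm}[soundness]\label{thm:sound}
Let $P\sim Q$. For every formula $\phi$ and every initial history $g$ covering $P$, $Q$ and $\phi$, we have $P\models^g\phi$ iff $Q\models^g\phi$.
\end{thm}

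\begin{thm}[completeness]\label{thm:complete}
Let $g$ be an initial history covering $P$ and $Q$. If $P\models^g\phi$ iff $Q\models^g\phi$ for every formula $\phi$ covered by $g$, then $P\sim Q$. It suffices to assume this for formulae without box modalities.
\end{thm}

In~\cite{AHT21}, the initial history is left unspecified and is omitted from the notation $P\models\phi$. The proofs there use one history for both processes, as we do. Appendix~\ref{sec:initial} shows that this matters for soundness, while completeness holds however the histories are chosen.

\subsection{The proof of soundness}

Soundness is a routine induction, mechanised in~\cite{AHT21}. We include it to keep the paper self-contained.

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Let $\mathcal{R}$ be an open bisimulation. We show, by induction on the size of $\phi$, that if $P\rel{h}Q$ and $P\models^h\phi$ then $Q\models^h\phi$. By symmetry, the induction hypothesis is an equivalence. Constants and equalities do not depend on the process, and $\wedge$ and $\vee$ are immediate.
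\begin{description}
\item[Case $\phi_1\supset\phi_2$.] For each $\sigma$ respecting $h$ we have $P\sigma\rel{h\sigma}Q\sigma$, so these processes agree on $\phi_1\sigma$ and on $\phi_2\sigma$.
\item[Case $\diam{\pi}\psi$.] A transition $P\lts{\pi}P'$ with $P'\models^{h\cdot\pi}\psi$ is matched by some $Q\lts{\pi}Q'$ with $P'\rel{h\cdot\pi}Q'$. Hence $Q'\models^{h\cdot\pi}\psi$.
\item[Case {$[\pi]\psi$}.] Let $\sigma$ respect $h$ and $Q\sigma\lts{\pi\sigma}Q'$. Since $Q\sigma\rel{h\sigma}P\sigma$, there is $P\sigma\lts{\pi\sigma}P'$ with $Q'\rel{h\sigma\cdot\pi\sigma}P'$. As $P'$ satisfies $\psi\sigma$, so does $Q'$.
\end{description}

It remains to relate $P$ and $Q$ at the given history $g$. We know that $P\rel{g_0}Q$ for some $\mathcal{R}$ and some initial $g_0$. By sending the variables of $g_0$ outside $g$ to a variable of $g$, which fixes $P$ and $Q$, we may assume $\fn(g_0)\subseteq\fn(g)$. Now relate $A$ and $B$ at a history $f\cdot k$ whenever $A\rel{f_0\cdot k}B$, where $f_0$ and $f$ are initial and $\fn(f_0)\subseteq\fn(f)$. A substitution respecting $f\cdot k$ respects $f_0\cdot k$ and preserves this inclusion, and a variable fresh for $f\cdot k$ is fresh for $f_0\cdot k$. So the new family is an open bisimulation, and it relates $P$ and $Q$ at $g$.
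\end{proof}

\section{Completeness of \OM\ for open bisimilarity}\label{sec:complete}

\subsection{Preliminaries}

The only property of satisfaction that we need is that the spelling of variables is irrelevant.

\begin{lem}[renaming]\label{lem:rename}
For every permutation $p$, we have $P\models^h\phi$ iff $Pp\models^{hp}\phi p$.
\end{lem}
\begin{proof}
Use induction on the size of $\phi$. Equalities are preserved and reflected because $p$ is injective, and transitions by Lemma~\ref{lem:lts}(a) for $p$ and $p^{-1}$. For implication and box, the map $\sigma\mapsto\sigma'=p^{-1}\sigma p$ is a bijection from the substitutions respecting $h$ to those respecting $hp$, and $(Xp)\sigma'=(X\sigma)p$ for every expression $X$.
\end{proof}

\subsection{Expressing that a formula fails}

For $\sigma$ respecting $h$, and with $x,y$ ranging over the finite set $\fn(h)$, define
\[
E_\sigma \;=\!\! \bigwedge_{x\sigma=y\sigma}\!\!(x=y),
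\qquad
D_\sigma \;=\!\! \bigvee_{x\sigma\neq y\sigma}\!\!(x=y),
\qquad
\Not^h_\sigma\,\phi \;=\; (E_\sigma\wedge\phi)\supset D_\sigma .
\]
If $h$ covers $\phi$, then $h$ covers $\Not^h_\sigma\,\phi$.

\begin{lem}[failure]\label{lem:not}
Let $h$ cover $P$ and $\phi$, and let $\sigma$ respect $h$. Then
\[
P\models^h\Not^h_\sigma\,\phi
\qquad\text{iff}\qquad
P\sigma\not\models^{h\sigma}\phi\sigma .
\]
In particular, $P\models^h\Not^h_{\id}\,\phi$ iff $P\not\models^h\phi$.
\end{lem}
\begin{proof}
A substitution $\theta$ makes $E_\sigma$ true and $D_\sigma$ false exactly when
\begin{equation}\label{eq:kernel}
x\theta=y\theta \iff x\sigma=y\sigma \qquad\text{for all }x,y\in\fn(h).
\end{equation}
So $P\not\models^h\Not^h_\sigma\,\phi$ iff $P\theta\models^{h\theta}\phi\theta$ for some $\theta$ that respects $h$ and satisfies~\eqref{eq:kernel}.

For any such $\theta$, the map $x\sigma\mapsto x\theta$ is a well-defined bijection from $\fn(h\sigma)$ to $\fn(h\theta)$. Extend it to a permutation $p$. Then $\theta$ and $\sigma p$ agree on $h$, $P$ and $\phi$. By Lemma~\ref{lem:rename}, $P\theta\models^{h\theta}\phi\theta$ iff $P\sigma\models^{h\sigma}\phi\sigma$. Since $\sigma$ is itself such a $\theta$, the lemma follows.
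\end{proof}

This is consistent with the logic being intuitionistic. The formula $\Not^h_{\id}\,\phi$ is a negation only at $h$. As soon as two variables of $h$ are identified, it becomes trivially true.

\subsection{The proof of completeness}\label{sec:proof}

For $P$ and $Q$ covered by $h$, write $P\equiv^hQ$ if they satisfy, under $h$, the same box-free formulae covered by $h$.

\begin{prop}\label{prop:bisim}
The family $\equiv$ is an open bisimulation.
\end{prop}
\begin{proof}
Each $\equiv^h$ is symmetric. Assume $P\equiv^hQ$.
\begin{description}
\item[Case of a substitution.]
Let $\sigma$ respect $h$, and let $\psi$ be a box-free formula covered by $h\sigma$. Replace each free variable of $\psi$ by a $\sigma$-preimage in $\fn(h)$. This gives a box-free $\phi$, covered by $h$, with $\phi\sigma=\psi$. Since $P$ and $Q$ agree on $\Not^h_\sigma\,\phi$, Lemma~\ref{lem:not} shows that $P\sigma$ and $Q\sigma$ agree on $\psi$. Hence $P\sigma\equiv^{h\sigma}Q\sigma$.

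\item[Case of a transition.]
Let $P\lts{\pi}P'$, and let $Q_1,\dots,Q_n$, with $n\geq0$, be all the $\pi$-derivatives of $Q$ (Lemma~\ref{lem:lts}(c)). Suppose that no $Q_j$ has $P'\equiv^{h\cdot\pi}Q_j$. Then, for each $j$, some box-free $\phi_j$ covered by $h\cdot\pi$ holds for exactly one of $P'$ and $Q_j$. Replacing $\phi_j$ by $\Not^{h\cdot\pi}_{\id}\,\phi_j$ if necessary, we may assume that it holds for $P'$. Now $\diam{\pi}\bigwedge_j\phi_j$ is box-free, and is covered by $h$ by Lemma~\ref{lem:lts}(b). It holds for $P$ and fails for $Q$, contradicting $P\equiv^hQ$.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
The hypothesis gives $P\equiv^gQ$, so $P\sim Q$ by Proposition~\ref{prop:bisim}.
\end{proof}

It follows that processes that are not open bisimilar have a distinguishing formula true for whichever one we choose, since $\Not^g_{\id}$ reverses any distinguishing formula.

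\subsection{Example distinguishing formulae}

The proof also turns a finite winning strategy into a formula. Suppose that the attacker applies $\sigma$ and plays $P\sigma\lts{\pi}P'$. For each reply $Q\sigma\lts{\pi}Q_j$, recursively obtain $\phi_j$ true for $P'$ and false for $Q_j$. Choose $\phi$ with $\phi\sigma=\diam{\pi}\bigwedge_j\phi_j$. Then $\Not^h_\sigma\,\phi$ holds for $Q$ and not for $P$, and one further $\Not^h_{\id}$ gives the opposite orientation. We run this on two examples from~\cite{AHT21}, dropping trivial and repeated equalities.

\subsubsection{An example with two free variables}
Take $h=x^i\cdot y^i$ and
\[
P=\tau+\tau.\tau+\tau.[x=y]\tau,
\qquad
Q=\tau+\tau.\tau .
\]
Here $\Not^h_{\id}\,\phi$ is $\phi\supset x=y$, and $\Not^h_{\{y/x\}}\,\phi$ is $\neg(x=y\wedge\phi)$. Process $P$ moves to $[x=y]\tau$, and $Q$ replies with $\tau$ or $0$. These replies are refuted, respectively, by
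\[
\phi_1 \;=\; \bigl(\diam{\tau}\ttt\supset x=y\bigr),
\qquad
\phi_2 \;=\; \bigl(\neg(x=y\wedge\diam{\tau}\ttt)\supset x=y\bigr),
\]
both of which hold for $[x=y]\tau$. So $\chi=\diam{\tau}(\phi_1\wedge\phi_2)$ holds for $P$ but not $Q$, and $\chi\supset x=y$ holds for $Q$ but not $P$.

\subsubsection{An example avoiding the box input modality}
Take $h=y^i$ and
\[
P=y(x)+y(x).\tau+y(x).[x=y]\tau,
\qquad
Q=y(x)+y(x).\tau .
\]
With $\phi_1$ and $\phi_2$ as above, $\chi=\diam{y(x)}(\phi_1\wedge\phi_2)$ holds for $P$ but not $Q$. The algorithm of~\cite{AHT21} uses a box input to obtain a formula true for $Q$. Since $h$ has only one variable, $D_{\id}$ is empty, and $\neg\chi$ already holds for $Q$ but not $P$.

\section{Situating the proof with respect to other work}\label{sec:related}

\subsection{What is saved relative to the original proof?}

The completeness proof in~\cite[Section~4]{AHT21} first defines an inductive notion of distinguishability and shows that it is the complement of open bisimilarity. It then constructs a pair of formulae by induction, with four claims to verify in the base case and four in the inductive step. It relies on heredity of formulae, on preservation of transitions under substitution, on two further lemmas about substitutions, and on an analysis of the substitutions that enable new transitions.

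All of this is replaced by Lemmas~\ref{lem:rename} and~\ref{lem:not} and the two cases of Proposition~\ref{prop:bisim}. We never compare the behaviour of a process before and after variables are identified. In particular, both theorems hold for any transition system with these labels that satisfies Lemma~\ref{lem:lts}.

The two constructions produce different formulae. Those of~\cite{AHT21} use boxes, but have only equalities to the left of an implication. Ours use no boxes, but nest modalities to the left of implications, and each $\Not^h_\sigma$ lists quadratically many equalities.

\subsection{What about the intuitionistic variant of \LM?}

The logic \LM\ of Milner, Parrow and Walker~\cite{MPW93} characterises late bisimilarity. Its intuitionistic variant in~\cite[Section~5.1]{AHT21} is \OM\ with the box input replaced by a modality that chooses the received value existentially:
\begin{quote}
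$P\models^h[x(z)]^L\phi$ iff, whenever $\sigma$ respects $h$ and $P\sigma\lts{x\sigma(z)}P'$, there is a variable $y$ such that $P'\{y/z\}\models^{h\sigma\cdot y^i}\phi\sigma\{y/z\}$.
\end{quote}
We record the witness $y$ so that the history covers it. If $y$ is already present, the extra entry imposes no new constraint. Whether this logic characterises open bisimilarity is left open in~\cite{AHT21}, because the construction there depends on the box input of \OM.

\begin{cor}
Theorems~\ref{thm:sound} and~\ref{thm:complete} hold for intuitionistic \LM.
\end{cor}
\begin{proof}
The two logics have the same box-free fragment, which gives completeness. Soundness has one new case. As in the box case, a derivative $Q'$ of $Q\sigma$ is matched by a derivative $P'$ of $P\sigma$ with $P'\rel{h\sigma\cdot z^i}Q'$. Let $y$ be the witness for $P'$. Since $\{y/z\}$ respects $h\sigma\cdot z^i$, we have $P'\{y/z\}\rel{h\sigma\cdot y^i}Q'\{y/z\}$. By the induction hypothesis, $y$ is a witness for $Q'$.
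\end{proof}

The corollary concerns the semantics by histories, with unrestricted implication. We make no claim about the earlier formulation by provability in~\cite{TM10}.

\subsection{Related work: other uses of the ingredients}

The plan of showing that logical equivalence is a bisimulation, and the transition case of Proposition~\ref{prop:bisim}, are due to Hennessy and Milner~\cite{HM85}. Tiu and Miller~\cite{TM10} followed this plan for open bisimilarity, but their argument uses classical principles that are unavailable, as pointed out in~\cite{AHT21}. Parrow et al.~\cite{PBEGW21} carry it out in a different logic, where classical negation and modalities for substitutions are primitive. Lemma~\ref{lem:not} shows that \OM\ can define both at each history.

The formulae $E_\sigma$ and $D_\sigma$ are uniform versions of the preconditions and postconditions in~\cite{AHT21}. Describing a substitution by all the equalities and inequalities that it induces is standard for the $\pi$-calculus~\cite{PS95}. An implication from what is true at a world to what is false there is the pattern of Jankov--de Jongh formulae~\cite{dJY11}, and replacing falsity by a chosen formula is the device of Friedman's translation~\cite{Fri78}.

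For intuitionistic modal logic in general, de Groot, Marcos and Stefanes~\cite{dGMS26} prove a Hennessy--Milner theorem for a weaker notion of bisimulation. They also show that logical equivalence need not match transitions step for step, even on finite models. The stronger conclusion holds for \OM\ because every substitution that does more than rename makes a new atomic formula true.

\section{Conclusion}

At each history, \OM\ can say that a formula fails after a given substitution (Lemma~\ref{lem:not}). This reduces its completeness for open bisimilarity to the classical argument. It also shows that box modalities are not needed to distinguish processes, and hence that intuitionistic \LM\ is complete.

The argument depends on describing a substitution, up to renaming, by finitely many equalities. We leave open whether it adapts to the related logics for mismatch~\cite{HALT18} and for the applied $\pi$-calculus~\cite{Hor18}, where the attacker can also create private names and, in the latter case, substitute compound terms.

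\appendix
\section{The choice of initial history}\label{sec:initial}

The notation $P\models\phi$ of~\cite{AHT21} suggests that the initial history is irrelevant. In fact an unused variable can matter. Consider
\[
P=\nu z.\co{a}z.a(x),
\qquad
\phi=\diam{\co{a}(z)}\diam{a(x)}\bigl(\neg(x=z)\supset x=a\bigr).
\]
Under $a^i\cdot z^o\cdot x^i$, the only way to keep $x$ apart from $z$ forever is to identify it with $a$. Hence $P\models^{a^i}\phi$. If the initial history has another variable $w$, then $\{w/x\}$ makes $\neg(x=z)$ true and leaves $x=a$ false, so $\phi$ fails. Thus the open bisimilar processes $P$ and $P+[w=w]0$ disagree on $\phi$ if each is evaluated under its own shortest history. This is why Theorem~\ref{thm:sound} uses a common history.

Completeness needs no such convention. One extra disjunct in $\Not^h_\sigma$ makes the distinguishing formula independent of the choice.

\begin{prop}\label{prop:robust}
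If $P\sim Q$ does not hold, there is a formula $\phi$ with $\fn(P)\cup\fn(Q)\subseteq\fn(\phi)$ such that $P\models^g\phi$ and $Q\not\models^g\phi$ for every initial history $g$ covering $\phi$.
\end{prop}
\begin{proof}
Call a variable of $h$ \emph{recent} if it is not private and its first occurrence comes after the first private name of $h$. A possibly empty list $f$ of inputs is \emph{idle} for $h$ if it contains no private or recent variable of $h$. A formula $\phi$ covered by $h$ is \emph{stable} at $h$ if
\[
A\models^{f\cdot h}\phi \iff A\models^h\phi
\]
for all processes $A$ covered by $h$ and all $f$ idle for $h$. Stability is preserved by permutations and conjunctions. If $\phi$ is stable at $h\cdot\pi$ and $h$ covers $\fn(\pi)$, then $\diam{\pi}\phi$ is stable at $h$: choose $\bn(\pi)$ fresh for $f$, so that $f$ is also idle for $h\cdot\pi$.

For $\sigma$ respecting $h$, define
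\[
\widehat{\Not}^h_\sigma\,\phi \;=\; (E_\sigma\wedge\phi)\supset\Bigl(D_\sigma\vee\bigvee_x\neg(x=z)\Bigr),
\]
where $z$ is the first private name of $h$, and $x$ ranges over the variables of $h$ with $x\sigma$ recent in $h\sigma$. If $h$ has no private name, the new disjunction is empty. We claim that, if $\phi\sigma$ is stable at $h\sigma$ and $f$ is idle for $h$, then
\begin{equation}\label{eq:stable}
A\models^{f\cdot h}\widehat{\Not}^h_\sigma\,\phi
\qquad\text{iff}\qquad
A\sigma\not\models^{h\sigma}\phi\sigma .
\end{equation}

As in Lemma~\ref{lem:not}, only substitutions $\theta$ that respect $f\cdot h$ and satisfy~\eqref{eq:kernel} can refute the implication. Each agrees with $\sigma$ on $\fn(h)$ up to a permutation, and $f\theta$ contains no private name. For $u$ recent in $h\theta$, the formula $\neg(u=z)$ holds under $(f\cdot h)\theta$ exactly when $u$ occurs in $f\theta$, since otherwise $\{z/u\}$ is respectful. So the new disjuncts all fail exactly when $f\theta$ is idle for $h\theta$. In that case, stability and Lemma~\ref{lem:rename} give
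\[
A\theta\models^{(f\cdot h)\theta}\phi\theta \iff A\sigma\models^{h\sigma}\phi\sigma .
\]
To establish~\eqref{eq:stable}, it remains to find one such $\theta$ with $f\theta$ idle. Let $\theta$ agree with $\sigma$ on $\fn(h)$ and send the other variables of $f$ to a variable fresh for $h\sigma$. Every variable shared by $f$ and $h$ occurs in $h$ before all private names. Hence $\theta$ respects $f\cdot h$, and $f\theta$ is idle for $h\theta$.

By~\eqref{eq:stable}, the formula $\widehat{\Not}^h_\sigma\,\phi$ is stable at $h$ and has the property in Lemma~\ref{lem:not}. The proof of Proposition~\ref{prop:bisim} therefore applies unchanged to stable formulae, with $\widehat{\Not}$ in place of $\Not$. So, for an initial $g_0$ covering $P$ and $Q$, some $\phi$ stable at $g_0$ holds for $P$ and not for $Q$. Conjoin $x=x$ to it for each $x\in\fn(g_0)$.

Any initial $g$ covering $\phi$ is idle for $g_0$, so $P\models^{g\cdot g_0}\phi$ and $Q\not\models^{g\cdot g_0}\phi$. Finally, $g\cdot g_0$ and $g$ have the same variables. Respectfulness depends on a leading block of inputs only through its set of variables, and hence, by induction on formulae, so does satisfaction.
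\end{proof}

In particular, one may define $P\models\phi$ to mean that $P\models^g\phi$ for all initial $g$ containing a sufficiently large finite set of variables. By Theorem~\ref{thm:sound} and Proposition~\ref{prop:robust}, $P\sim Q$ then holds exactly when $P\models\phi$ iff $Q\models\phi$ for all formulae $\phi$.

\end{document}
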